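\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sD}{\mathcal D}
\newcommand{\sP}{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{The small diagonal of a Fermat hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth complex hypersurface of degree $d$ is shown to have a multiplicative Chow--K\"unneth decomposition whenever its equation is a sum of $r$ forms in disjoint sets of variables, with $2^r>d^2-3d+4$. For Fermat hypersurfaces of dimension $n$ we prove the conjecture of Fu and Vial on distinguished cycles, which concerns degrees $d\le n+2$, and extend it to all $d\le 2^{n/2+1}+1$. The obstruction is governed by a modified diagonal of the Fermat curve, and these diagonals vanish beyond an order logarithmic in the genus.
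\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\bP^{n+1}$ be a smooth complex hypersurface of degree $d$ and dimension $n\ge1$, with hyperplane class $h$. The Chow motive of $X$ is the sum of the Tate motives spanned by the powers of $h$ and a primitive part, cut out by the projector
\[
\pi_X=\Delta_X-\frac1d\sum_{k=0}^n h^k\times h^{n-k}.
\]
Placing the primitive part in degree $n$ gives the \emph{standard} Chow--K\"unneth decomposition of $X$. Following Shen and Vial \cite{SV}, it is called \emph{multiplicative} if the intersection product respects the grading. This holds for quartic surfaces by Beauville and Voisin \cite{BV}, and for cubics by Diaz \cite{Dia} and by Fu, Laterveer and Vial \cite{FLV}. For Calabi--Yau hypersurfaces the question goes back to Voisin \cite{VoiDec}. Multiplicativity fails for suitable surfaces of large degree, by O'Grady \cite{OG}.

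For varieties with motive of abelian type, Fu and Vial \cite{FV} introduced a condition $(\star)$, recalled in \ref{ss:dist}. It implies that cycles modulo numerical equivalence on all powers of the variety can be lifted to the Chow ring compatibly with products. They proved $(\star)$ for Fermat cubics, and conjectured it for every Fermat hypersurface which is Fano or Calabi--Yau, that is for $d\le n+2$ (\cite{FV}, \S5.2). We prove this conjecture, in a range of degrees which grows exponentially with $n$. What matters is only the following property of the equation.

\begin{defn*}
A hypersurface $X\subset\bP(V)$ \emph{splits into $r$ summands} if there is a decomposition $V=V_1\oplus\dots\oplus V_r$, with each $V_j\ne0$, such that $X$ has an equation $f_1(x_1)+\dots+f_r(x_r)=0$ with $x_j\in V_j$.
\end{defn*}

Write $C_d$ for the Fermat plane curve of degree $d$, and $\Gamma^m(C_d)$ for its $m$th modified diagonal \cite{GS}, based at a point on a coordinate line. Our results are these (cf.\ Corollaries~\ref{c:mult} and \ref{c:beauville} and Theorems~\ref{t:curve} and \ref{t:star}).

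\begin{thm*}
Let $d\ge3$ and $2^r>d^2-3d+4$, and let $X$ be a smooth hypersurface of degree $d$ which splits into $r$ summands.
\begin{enumerate}
\item\label{i:mult}
The standard decomposition of $X$ is multiplicative. In particular $CH^a(X)\cdot CH^b(X)\subset\Q h^{a+b}$ for $a,b>0$.
\item\label{i:star}
If each summand involves at most two variables, then $X$ satisfies $(\star)$. For every $m$, the projection of $CH(X^m)$ onto its quotient by numerical equivalence then has a right inverse which is a homomorphism of graded algebras, and whose image contains the Chern classes.
\item\label{i:curve}
$\Gamma^r(C_d)=0$, and the Beauville components $[C_d]_{(s)}$ of $C_d$ in its Jacobian vanish modulo rational equivalence for $s\ge r-2$.
\end{enumerate}
\end{thm*}

For the Fermat hypersurface of dimension $n$ we may take $r=n+2$. The inequality then holds for $3\le d\le 2^{n/2+1}+1$, which includes $3\le d\le n+2$. Since $(\star)$ is trivial for $d\le2$, the conjecture follows. The range obtained is $d\le5$ for surfaces, $d\le9$ for fourfolds and $d\le65$ for tenfolds, so that most of the hypersurfaces covered are of general type. In (\ref{i:mult}) the summands are arbitrary, and nothing is assumed about the motive of $X$.

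Some further Fermat hypersurfaces of low degree had been treated before (see \cite{FLV}), and a preprint of Xu \cite{Xu} announces multiplicativity for all smooth Fano and Calabi--Yau hypersurfaces. We make no use of that preprint, and the announced statement does not reach the case of general type. We know of no earlier example of a smooth hypersurface of general type in $\bP^{n+1}$, with $n\ge2$, whose decomposition is multiplicative. As to (\ref{i:curve}), the gonality bound of Colombo and van Geemen \cite{CvG} gives the vanishing of $[C_d]_{(s)}$ modulo algebraic equivalence for $s\ge d-2$. For a very general plane curve that bound is sharp, by Ikeda \cite{Ike} and Voisin \cite{VoiInf}. Ours is about $2\log_2d$.

The proof rests on two statements.
\begin{enumerate}
\item[(1)]
If $\Gamma^r(C_d)=0$, then the standard decomposition of every smooth hypersurface of degree $d$ which splits into $r$ summands is multiplicative. The converse holds, and the Fermat hypersurface in $\bP^{r-1}$ suffices to test it.
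\item[(2)]
$\Gamma^r(C_d)=0$ if $2^r>2g+2$, where $g$ is the genus of $C_d$.
\end{enumerate}
For (1), let $F$ be the equation of $X$, and consider the hypersurface $W$ whose equation is the sum of three copies of $F$. A Segre variety meets $W$ in two pieces. One is obtained from the small diagonal of $X^3$, and the other from that of $C_d^r$. To read off the first from $W$ we use joins, which are familiar from the work of Shioda and Katsura \cite{SK} and Ran \cite{Ran} on Fermat varieties. For (2), we decompose the motive of $C_d$ under its diagonal automorphisms. The pieces of degree one are odd of rank $-1$ in the sense of Kimura and O'Sullivan, so that each has square zero in the algebra $\fh(C_d)$. In a non-zero product of $r$ pieces, the $2^r-2$ proper partial products must therefore lie in different pieces, and only $2g$ are available.

Section~\ref{s:hyp} collects what is needed about hypersurfaces and joins, and Section~\ref{s:curve} proves (2). In Section~\ref{s:mult} we prove (1), and deduce $(\star)$ with the help of O'Sullivan's symmetrically distinguished cycles \cite{OS}.

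Varieties are over $\C$, and Chow groups have rational coefficients unless otherwise stated. We write $\fh(Y)$ for the contravariant Chow motive of $Y$. It is a commutative algebra, for the symmetry given by interchanging factors. The small diagonal of $Y^m$ is denoted by $\delta_m(Y)$.

\section{Hypersurfaces}\label{s:hyp}

\emph{In this section all hypersurfaces are smooth of degree $d$, and $T$ is a smooth projective variety.}

\subsection{Ambient cycles}

Let $i:X\to\bP^{n+1}$ be a hypersurface. The projector $\pi_X$ acts on $CH(X\times T)$ through the first factor. Its kernel consists of the sums of classes $h^k\times t$ with $t\in CH(T)$, and so coincides with the image of $(i\times1)^*$. Cycles in this kernel will be called \emph{ambient}.

\begin{lem}\label{l:criterion}
Let $n\ge1$ and $\pi=\pi_X$. The standard decomposition of $X$ is multiplicative if and only if $\pi^{\otimes3}\delta_3(X)=0$. In that case
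\begin{equation}\label{e:delta}
\delta_3(X)=\frac1d\bigl(\pi_{12}h_3^n+\pi_{13}h_2^n+\pi_{23}h_1^n\bigr)
+\frac1{d^2}\sum_{a+b+c=2n}h^a\times h^b\times h^c,
\end{equation}
where subscripts indicate pullback from the corresponding factors of $X^3$.
\end{lem}

\begin{proof}
The excess intersection formula gives $(i\times i)^*\Delta_{\bP^{n+1}}=d\,\Delta_{X*}(h)$. Hence
\[
\Delta_{X*}(h^k)=\frac1d\sum_{a+b=n+k}h^a\times h^b\qquad(k\ge1).
\]
Write $\rho=\Delta_X-\pi$, and $\Theta$ for the last term of \eqref{e:delta}. Then
\[
(1\otimes1\otimes\rho)\delta_3(X)=\frac1d\sum_{k=0}^n\Delta_{X*}(h^k)\times h^{n-k}
=\frac1d\pi_{12}h_3^n+\Theta,
\]
and likewise for the other two factors. Now
\[
1=\pi^{\otimes3}+1\otimes1\otimes\rho+1\otimes\rho\otimes\pi+\rho\otimes\pi\otimes\pi,
\]
and $\pi$ applied in any factor kills $\Theta$. Thus $\delta_3(X)$ is the sum of $\pi^{\otimes3}\delta_3(X)$ and the right hand side of \eqref{e:delta}.

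The standard decomposition is self-dual. It is therefore multiplicative exactly when $\delta_3(X)$ has total degree $4n$ for the induced grading of $\fh(X)^{\otimes3}$. Each term on the right of \eqref{e:delta} has degree $4n$, while $\pi^{\otimes3}\delta_3(X)$ has degree $3n$.
\end{proof}

\subsection{Joins}

Let $W\subset\bP(V'\oplus V'')$ be a hypersurface with equation $f(x)+g(y)=0$, where $V'$ and $V''$ are non-zero. Its linear sections
\[
X'=\{f=0\}\subset\bP(V'),\qquad X''=\{g=0\}\subset\bP(V'')
\]
are smooth, and possibly empty. Let $q:\sP\to\bP(V')\times\bP(V'')$ be the $\bP^1$-bundle whose fibre over $([x],[y])$ is the line of points $(\lambda x:\mu y)$, and let $\varepsilon:\sP\to\bP(V'\oplus V'')$ be the evident morphism. The pullback of $W$ along $\varepsilon$ is the divisor
\begin{equation}\label{e:pullback}
\lambda^df(x)+\mu^dg(y)=0.
\end{equation}
We use the same letters for the products of morphisms with the identity of $T$.

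\begin{lem}\label{l:cone}
A cycle on $W\times T$ supported on $X'\times T$ or on $X''\times T$ is ambient.
\end{lem}

\begin{proof}
By symmetry we need only consider $w\in CH(X''\times T)$. Choose $x_0\in V'$ with $f(x_0)\ne0$, and restrict $\sP$ to $\{[x_0]\}\times X''$. On this restriction \eqref{e:pullback} is $d$ times the section $\lambda=0$, and $\varepsilon$ maps that section isomorphically onto $X''$. The intersection of $\varepsilon_*q^*w$ with $W\times T$ is thus $dw$.
\end{proof}

Suppose now that $V'$ and $V''$ have dimension at least $3$. Write $p:Z\to X'\times X''$ for the restriction of $\sP$. Then $\varepsilon$ maps $Z$ into $W$, and we obtain the \emph{join} homomorphism
\[
J=\varepsilon_*p^*:CH(X'\times X''\times T)\to CH(W\times T).
\]

\begin{lem}\label{l:join}
The cycle $Jz$ is ambient if and only if $(\pi_{X'}\otimes\pi_{X''})z=0$.
\end{lem}

\begin{proof}
The kernel of $\pi_{X'}\otimes\pi_{X''}$ is the sum of the kernels of $\pi_{X'}$ and $\pi_{X''}$. For the ``if'', we may thus suppose by symmetry that $z$ is the restriction of a cycle $\tilde z$ on $\bP(V')\times X''\times T$. Over $\bP(V')\times X''$, the divisor \eqref{e:pullback} is the sum of $Z$ and $d$ times the section $\lambda=0$. So the intersection of $\varepsilon_*q^*\tilde z$ with $W\times T$ is the sum of $Jz$ and a cycle supported on $X''\times T$. By Lemma~\ref{l:cone}, $Jz$ is ambient.

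For the converse, let $\widetilde W$ be the divisor \eqref{e:pullback} of $\sP$. Since $W$ meets $\bP(V')$ and $\bP(V'')$ transversally, $\widetilde W$ is the blow-up of $W$ along $X'\amalg X''$. It is smooth, with exceptional divisors
\[
E'=\widetilde W\cap\{\mu=0\}=X'\times\bP(V''),\qquad
E''=\widetilde W\cap\{\lambda=0\}=\bP(V')\times X''.
\]
Let $j:Z\to\widetilde W$ be the inclusion. The divisor $Z$ meets each of $E'$ and $E''$ transversally in a section of $p$. Put
\[
R=(\pi_{X'}\otimes\pi_{X''})\,p_*j^*:CH(\widetilde W\times T)\to CH(X'\times X''\times T).
\]
This homomorphism has three properties.
\begin{enumerate}
\item[(a)]
$Rj_*p^*z=-d\,(\pi_{X'}\otimes\pi_{X''})z$. Indeed, by \eqref{e:pullback} the section $f(x)$ of $q^*\mathcal O(d,0)$ has divisor $Z+dE'$ on $\widetilde W$. The normal bundle of $Z$ therefore has degree $-d$ on the fibres of $p$.
\item[(b)]
$R$ kills cycles supported on $(E'\cup E'')\times T$. Indeed, $p_*j^*$ sends the push forward of a cycle on $X'\times\bP(V'')\times T$ to its restriction to $X'\times X''\times T$, and this is killed by $\pi_{X''}$. The case of $E''$ is symmetric.
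\item[(c)]
$R$ kills the pullback of an ambient cycle on $W\times T$. Indeed, such a pullback extends to $\sP\times T$, so that its image under $p_*j^*$ extends to $\bP(V')\times\bP(V'')\times T$.
\end{enumerate}
The pullback of $Jz$ to $\widetilde W\times T$ differs from $j_*p^*z$ by a cycle supported on $(E'\cup E'')\times T$. If $Jz$ is ambient, then (b) and (c) give $Rj_*p^*z=0$, and (a) concludes the proof.
\end{proof}

More generally, let $W$ have equation $F_1+\dots+F_k$, where the $F_l$ are forms in disjoint sets of at least three variables, and let $X_l$ be the hypersurface defined by $F_l$. The linear spaces spanned by one point from each $X_l$ lie in $W$. They form a $\bP^{k-1}$-bundle over $X_1\times\dots\times X_k$, and pullback followed by push forward defines
\[
J_k:CH(X_1\times\dots\times X_k\times T)\to CH(W\times T).
\]

\begin{cor}\label{c:join}
The cycle $J_kz$ is ambient if and only if $(\pi_{X_1}\otimes\dots\otimes\pi_{X_k})z=0$.
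\end{cor}

\begin{proof}
Let $W'$ be defined by $F_1+\dots+F_{k-1}$. Then $J_k=J\circ J_{k-1}$, where $J$ is the join for $W'$ and $X_k$, and $J_{k-1}$ is taken with $X_k\times T$ in place of $T$. This is because the iterated bundle maps birationally to the $\bP^{k-1}$-bundle on each fibre. By Lemma~\ref{l:join}, $J_kz$ is ambient if and only if $J_{k-1}(\pi_{X_k}z)$ is ambient on $W'\times(X_k\times T)$. Now argue by induction on $k$.
\end{proof}

\section{Fermat curves}\label{s:curve}

\emph{In this section $C=C_d$ is the curve $u_1^d+u_2^d+u_3^d=0$, with $d\ge3$, and $g=(d-1)(d-2)/2$ is its genus.}

\subsection{Modified diagonals}

Fix a point $o$ of $C$ with $u_3=0$. The tangent line at $o$ meets $C$ only at $o$, so that $h=d\,o$ in $CH^1(C)$. Thus
\[
\pi_C=\Delta_C-C\times o-o\times C.
\]
For a non-empty $I\subset\{1,\dots,m\}$, let $\delta_I\subset C^m$ be the curve on which the coordinates in $I$ are equal and the others are $o$. The \emph{modified diagonal} is
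\[
\Gamma^m(C)=\sum_{I\ne\emptyset}(-1)^{m-|I|}\delta_I\in CH_1(C^m).
\]
The next lemma is well known (cf.\ \cite{MY}).

\begin{lem}\label{l:modified}
For $m\ge2$ we have $\Gamma^m(C)=\pi_C^{\otimes m}\delta_m(C)$.
\end{lem}

\begin{proof}
The correspondence $C\times o$ acts as push forward along the constant map to $o$. Hence
\[
\Gamma^m(C)=(\Delta_C-C\times o)^{\otimes m}\delta_m(C)=(\pi_C+o\times C)^{\otimes m}\delta_m(C).
\]
Applied in one factor, $o\times C$ sends $\delta_m(C)$ to the product of $C$ in that factor with $o$ in all the others. Since both $\pi_C$ and $o\times C$ kill the class of $o$, only the term $\pi_C^{\otimes m}$ contributes.
\end{proof}

\subsection{The vanishing theorem}

We use complex coefficients here. This does not affect the vanishing of a rational class. Write
\[
\fh(C)=\I\oplus H\oplus\I(-1),\qquad H=(C,\pi_C).
\]
The projection onto $\I$ is restriction to the point $o$, and hence is a morphism of algebras. The group $\mu_d^3$ acts on $C$ by scaling the coordinates. It acts on $\fh(C)$ by algebra automorphisms which respect this decomposition and are trivial on $\I$ and $\I(-1)$. For a character $\chi\in(\Z/d)^3$, write $H_\chi$ for the $\chi$-eigenspace of $H$. Put
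\[
A=\{(a_1,a_2,a_3)\in(\Z/d)^3 : a_1+a_2+a_3=0,\ \text{each } a_k\ne0\}.
\]
This set has $2g$ elements. The $\chi$-eigenspace of $H^1(C,\C)$ has dimension $1$ for $\chi\in A$, and is $0$ otherwise \cite{Shi}.

By Kimura (\cite{Kim}, Theorem~4.2), $\Sym^{2g+1}H=0$, and the same then holds for each $H_\chi$. If $N$ is a motive some symmetric power of which is $0$, and $N$ has rank $-e$, then $\Sym^{e+1}N=0$ (\cite{OS}, \S4.1). The rank of $H_\chi$ is minus the dimension of its cohomology. Therefore
\begin{equation}\label{e:square}
H_\chi=0\quad(\chi\notin A),\qquad\qquad\Sym^2H_\chi=0\quad(\chi\in A).
\end{equation}

\begin{thm}\label{t:curve}
If $2^m>2g+2$, then $\Gamma^m(C)=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:modified} and Poincar\'e duality, $\Gamma^m(C)$ corresponds to the composite
\[
H^{\otimes m}\to\fh(C)\to\I(-1)
\]
of the $m$-fold multiplication with the degree map. Suppose that it is non-zero. Then its restriction $\gamma$ to $H_{\chi_1}\otimes\dots\otimes H_{\chi_m}$ is non-zero for some $\chi_1,\dots,\chi_m\in A$.

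For a non-empty $I\subset\{1,\dots,m\}$, put $s_I=\sum_{i\in I}\chi_i$, and let
\[
P_I:\bigotimes_{i\in I}H_{\chi_i}\to\fh(C)
\]
be the multiplication. It factors through the $s_I$-eigenspace of $\fh(C)$. By associativity and commutativity, $\gamma$ factors through $P_I$ tensored with the identity of the remaining factors. In particular each $P_I$ is non-zero. Since the degree map is invariant, the sum of all the $\chi_i$ is $0$.

We show first that $s_I\in A$ when $I$ is non-empty and proper. By \eqref{e:square}, it is enough to exclude $s_I=0$. In that case also $s_{I'}=0$ for the complement $I'$ of $I$, so that $P_I$ and $P_{I'}$ factor through $\I\oplus\I(-1)$. The projection $\fh(C)\to\I$ is multiplicative and kills $H$, so both factor through $\I(-1)$. But the multiplication $\I(-1)\otimes\I(-1)\to\fh(C)$ is an element of $CH^2(C)=0$. This would give $\gamma=0$.

We show next that the $s_I$, for $I$ non-empty and proper, are distinct. Suppose that $s_I=s_K$ with $I\ne K$. Then the $\chi_i$ have the same sum $s$ over $I\setminus K$ and over $K\setminus I$. At least one of these two sets is non-empty, so $s\in A$ by the first step. Since $s\ne0$, both are non-empty. They are disjoint, and hence $P_{(I\setminus K)\cup(K\setminus I)}$ factors through the multiplication
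\[
H_s\otimes H_s\to\fh(C).
\]
As $\fh(C)$ is commutative, this multiplication factors through $\Sym^2H_s$, which is $0$ by \eqref{e:square}. We again have a contradiction.

Thus $I\mapsto s_I$ embeds a set with $2^m-2$ elements into $A$, and $2^m\le2g+2$.
\end{proof}

Embed $C$ in its Jacobian by sending $o$ to the origin. Its class has a Beauville decomposition $[C]=\sum_s[C]_{(s)}$, where push forward along multiplication by $k$ acts on $[C]_{(s)}$ as $k^{s+2}$ \cite{Bea}.

\begin{cor}\label{c:beauville}
If $2^{s+1}>g+1$, then $[C]_{(s)}=0$.
\end{cor}

\begin{proof}
Take $m=s+2$, so that $\Gamma^m(C)=0$. The push forward of $\Gamma^m(C)$ along the addition map to the Jacobian has as its $s$th component
\[
\sum_{k=1}^m(-1)^{m-k}\binom mk k^m\,[C]_{(s)}=m!\,[C]_{(s)}.\qedhere
\]
\end{proof}

\section{Multiplicative decompositions}\label{s:mult}

\emph{In this section $d\ge3$, and $C=C_d$.}

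\subsection{The reciprocity theorem}

\begin{thm}\label{t:reciprocity}
For $r\ge3$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)]
$\Gamma^r(C)=0$.
\item[(b)]
The standard decomposition is multiplicative for every smooth hypersurface of degree $d$ which splits into $r$ summands.
\item[(c)]
The standard decomposition is multiplicative for the Fermat hypersurface of degree $d$ in $\bP^{r-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X\subset\bP(V)$ be as in (b), with $V=\bigoplus_jV_j$ and equation $F=\sum_jf_j$. Write the points of $\C^3\otimes V$ as $(x^1,x^2,x^3)$, with $x^k=(x^k_j)_j\in V$. Let $W\subset\bP(\C^3\otimes V)$ be the smooth hypersurface
\[
F(x^1)+F(x^2)+F(x^3)=\sum_{j=1}^r\sum_{k=1}^3f_j(x^k_j)=0.
\]
Along the Segre embedding
\[
\sigma:\bP^2\times\bP(V)\to\bP(\C^3\otimes V),\qquad(u,x)\mapsto(u_1x:u_2x:u_3x),
\]
this equation pulls back to $(u_1^d+u_2^d+u_3^d)F(x)$. The cycle
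\begin{equation}\label{e:segre}
\sigma_*[\bP^2\times X]+\sigma_*[C\times\bP(V)]
\end{equation}
on $W$ is therefore ambient.

The first term of \eqref{e:segre} is $J_3\delta_3(X)$, where $J_3$ is the join for the three copies of $F$. To describe the second, associate to $(u^1,\dots,u^r)\in C^r$ the linear space
\[
\bP\Bigl(\bigoplus_j u^j\otimes V_j\Bigr)\subset\bP(\C^3\otimes V).
\]
It lies in $W$, because for $v_j\in V_j$ we have
\[
\sum_kf_j(u^j_kv_j)=\Bigl(\sum_k(u^j_k)^d\Bigr)f_j(v_j)=0.
\]
These spaces form a projective bundle over $C^r$, and pullback followed by push forward defines $L:CH(C^r)\to CH(W)$. The second term of \eqref{e:segre} is $L\delta_r(C)$.

Let $I$ be a non-empty proper subset of $\{1,\dots,r\}$, and choose $j\notin I$. On $\delta_I$ we have $u^j=o$, whose third coordinate is $0$. Thus $L\delta_I$ is supported on the linear section $x^3_j=0$ of $W$. The equation of $W$ is the sum of $f_j(x^3_j)$ and a form in the remaining variables, so $L\delta_I$ is ambient by Lemma~\ref{l:cone}. It now follows from \eqref{e:segre} that
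\begin{equation}\label{e:reciprocity}
\pi_WJ_3\delta_3(X)=-\pi_WL\Gamma^r(C).
\end{equation}

If (a) holds, then $J_3\delta_3(X)$ is ambient by \eqref{e:reciprocity}. Corollary~\ref{c:join} gives $\pi_X^{\otimes3}\delta_3(X)=0$, and (b) follows from Lemma~\ref{l:criterion}. Clearly (b) implies (c).

Suppose that (c) holds, and take for $X$ the Fermat hypersurface, with each $V_j=\C$. The left hand side of \eqref{e:reciprocity} is $0$, by Lemma~\ref{l:criterion} and Corollary~\ref{c:join}. The equation of $W$ is now also a sum of $r$ copies of the equation of $C$, and $L$ is the corresponding join $J_r$. Corollary~\ref{c:join} thus gives $\pi_C^{\otimes r}\Gamma^r(C)=0$. By Lemma~\ref{l:modified}, this is (a).
\end{proof}

\begin{cor}\label{c:mult}
Let $X$ be a smooth hypersurface of degree $d$ which splits into $r$ summands, with $2^r>d^2-3d+4$. Then the standard decomposition of $X$ is multiplicative, and $CH^a(X)\cdot CH^b(X)\subset\Q h^{a+b}$ for $a,b>0$.
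\end{cor}

\begin{proof}
We have $2g+2=d^2-3d+4\ge4$, so that $r\ge3$. Theorems~\ref{t:curve} and \ref{t:reciprocity} give the first assertion. For the second, apply \eqref{e:delta}, as a correspondence from $X^2$ to $X$, to $z\times z'$ with $z$ and $z'$ of positive codimension. The terms $\pi_{13}h_2^n$ and $\pi_{23}h_1^n$ contribute $0$, since $h^nz=h^nz'=0$. Every other term contributes a multiple of a power of $h$.
\end{proof}

\subsection{Distinguished cycles}\label{ss:dist}

A motive is \emph{of abelian type} if it is a direct summand of a finite sum of Tate twists of motives of abelian varieties. Motives of curves are of this type, and the class is closed under tensor products. A numerically trivial endomorphism of such a motive is nilpotent (\cite{Kim}, Proposition~7.5).

O'Sullivan \cite{OS} has proved that the Chow ring of an abelian variety has a graded subalgebra, consisting of the \emph{symmetrically distinguished} cycles, which maps isomorphically onto the quotient by numerical equivalence. These subalgebras are stable under pullback and push forward along homomorphisms.

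As in \cite{FV}, \S2, let $\sD$ be the category defined like that of motives of abelian type, but with all projectors and morphisms symmetrically distinguished. It is a rigid tensor category. Between two of its objects, each morphism modulo numerical equivalence has a unique lifting in $\sD$. By nilpotence, every motive of abelian type is isomorphic as a Chow motive to an object of $\sD$.

A \emph{marking} of a smooth projective variety $X$ is an isomorphism of Chow motives $\fh(X)\to M$ with $M$ in $\sD$. A cycle in $CH^k(X^m)$ is then \emph{distinguished} if the corresponding morphism $\I(-k)\to M^{\otimes m}$ lies in $\sD$. Distinguished cycles are stable under external products and permutations of the factors. The condition $(\star)$ of \cite{FV} is that, for some marking, $\delta_3(X)$ and the Chern classes of $X$ are distinguished.

The following lemma is an application of the inductive construction of \cite{SK}.

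\begin{lem}\label{l:abelian}
Let $X$ be a smooth hypersurface which splits into summands involving at most two variables each. Then $\fh(X)$ is of abelian type.
\end{lem}

\begin{proof}
We use induction on the number $N$ of variables. If $N\le3$, then $X$ has dimension at most $1$. Otherwise write its equation as $f(x)+g(y)$, where $f$ is a sum of summands involving exactly two variables in all. By induction, the hypersurfaces
\[
Y'=\{f(x)=u^d\},\quad Y''=\{g(y)=-v^d\},\quad X'=\{f=0\},\quad X''=\{g=0\}
\]
have motives of abelian type. The rational map $((x:u),(y:v))\mapsto(vx:uy)$ from $Y'\times Y''$ to $X$ is dominant. Its base scheme $u=v=0$ is $X'\times X''$. Thus $\fh(X)$ is a direct summand of the motive of the blow-up, which is $\fh(Y'\times Y'')\oplus\fh(X'\times X'')(-1)$.
\end{proof}

\begin{thm}\label{t:star}
Let $X$ be as in Corollary~\textup{\ref{c:mult}}, and suppose that $\fh(X)$ is of abelian type, as it is when each summand involves at most two variables. Then $X$ satisfies $(\star)$. For every $m$, the distinguished cycles form a graded subalgebra of $CH(X^m)$ which contains the Chern classes and maps isomorphically onto the quotient by numerical equivalence.
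\end{thm}

\begin{proof}
Write $P=(X,\pi_X)$, and choose an isomorphism $\varphi:P\to M$ with $M$ in $\sD$. The cycle $\pi_X$ is symmetric and lies in $P\otimes P$. By Poincar\'e duality it defines, through $\varphi$, an isomorphism
\[
b_1:M^\vee(-n)\to M
\]
equal to its transpose $b_1^t$. Let $b_0$ be the morphism in $\sD$ numerically equivalent to $b_1$. By uniqueness of liftings, $b_0$ is an isomorphism and $b_0^t=b_0$.

The automorphism $e=b_1b_0^{-1}$ of $M$ is numerically the identity, and hence is unipotent. The binomial series therefore gives a square root $e^{1/2}$ which is a polynomial in $e$. Since $eb_0=b_1=b_1^t=b_0e^t$, we have
\[
e^{1/2}\,b_0\,(e^{1/2})^t=eb_0=b_1.
\]
After replacing $\varphi$ by $e^{-1/2}\varphi$, we may thus suppose that $b_1=b_0$.

Now mark $X$ using $\varphi$ and the embeddings $\I(-k)\to\fh(X)$ defined by the $h^k$. Then $\pi_X$ and the $h^k$ are distinguished. The Chern classes of $X$ are multiples of the $h^k$, and $\delta_3(X)$ is distinguished by \eqref{e:delta}. This proves $(\star)$.

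The last assertion follows as in \cite{FV}, \S3. The diagonal $\Delta_X$ is distinguished, so the Poincar\'e duality of $\fh(X)$ is an isomorphism in $\sD$. Since $\delta_3(X)$ is distinguished, the multiplication of $\fh(X)$, and hence that of $\fh(X^m)$, lies in $\sD$. Distinguished cycles are therefore closed under products. Each numerical class contains exactly one of them, by the lifting property of $\sD$.
\end{proof}

\subsection{Concluding remarks}

The strict inequality in Theorem~\ref{t:curve} cannot be relaxed. For $d=4$ and $m=3$ we have $2^m=2g+2$, and $\Gamma^3(C_4)\ne0$ because the Ceresa cycle of the Fermat quartic has infinite order (Harris \cite{Har}, Bloch \cite{Blo}).

We have not decided whether the standard decomposition is multiplicative for \emph{every} Fermat hypersurface of dimension at least $2$. By Theorem~\ref{t:reciprocity}, this is equivalent to the vanishing of $\Gamma^4(C_d)$ for all $d$. That cycle is defined over $\overline{\Q}$ and has codimension $3$. It lies in $H^{\otimes4}$, whose cohomology is concentrated in degree $4$, so its cohomology class and its Abel--Jacobi invariant are both $0$. The conjecture of Bloch and Beilinson that the Abel--Jacobi map is injective over $\overline{\Q}$ thus predicts its vanishing. It would follow that four summands suffice in Corollary~\ref{c:mult}, whatever the degree. Theorem~\ref{t:curve} confirms the prediction for $d\le5$. For every $d$, it confirms the corresponding prediction for $\Gamma^m(C_d)$ once $m\ge2\log_2d$.

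\end{document}
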